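\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\sm}{{\mathrm{sm}}}

\begin{document}

\title{N\'eron models of curves by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Tong that, over a
Dedekind scheme, the smooth locus of the minimal regular model of a
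curve of positive genus has the N\'eron mapping property. The closure
of the graph of the morphism to be extended is a relatively nef Cartier
divisor, and the adjunction formula forces it to be a section. Neither
Jacobians nor N\'eron models of algebraic groups are used. The same
argument, with a boundary divisor, yields their theorem on affine curves.
\end{abstract}

\maketitle

\section{Introduction}

N\'eron \cite{Neron} showed that removing the non-smooth points from the
minimal regular model of an elliptic curve leaves a model with a
universal mapping property (Definition~\ref{def-nm}). Half a century
later, Q.~Liu and J.~Tong \cite{LT} found that this remains true in every
positive genus. The purpose of this note is to derive their result
directly from the basic theory of arithmetic surfaces.

Fix a Dedekind scheme $S$, with function field $K$.

\begin{theorem}\label{pj-i}
{\rm (Theorem~\ref{pj-nm}; \cite{LT}, Theorem 4.1)}
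Consider a connected regular proper curve $X_K$ over $K$ with
$H^1(X_K,\cO_{X_K})\ne0$. If $X_K$ is smooth or $S$ is excellent, then
the smooth locus of $X_K$ has a N\'eron model over $S$, namely the smooth
locus of the minimal proper regular model $X$ of $X_K$.
\end{theorem}

The only earlier proof that we know in this generality is the original
one. It embeds the smooth locus of $X_K$ in $\mathrm{Pic}^1_{X_K/K}$,
invokes the existence of N\'eron models for algebraic groups and their
torsors (\cite{BLR}, 10.2/1 and 6.5/4), and desingularizes the closure of
the curve in the N\'eron model of $\mathrm{Pic}^1_{X_K/K}$. Morphisms
from smooth schemes must then be lifted to the desingularization. This is
done in \cite{LT}, \S3, by a Bertini argument and a theorem of Raynaud on
finite images of germs of smooth curves.

None of these steps is needed below. Given a smooth $S$-scheme $Y$ and a
morphism $Y_K\to X_K$, let $D$ be the closure of its graph in
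$X\times_SY$. This product is regular, so $D$ is a Cartier divisor. It is
nef over $Y$, because degrees can be computed above a general point of a
fiber of $Y\to S$. The sheaf $\omega_{X/S}$ is nef because $X$ is
minimal. By adjunction, the ramification divisor of the birational
morphism $D\to Y$ is therefore nef. But it is also effective and lies
over a subset of codimension at least $2$, so it is zero. Hence
$D\cong Y$.

Replacing $\omega_{X/S}$ by $\omega_{X/S}(\Delta)$, for a boundary
divisor $\Delta$, does not lengthen this argument. We thus also recover
the other existence theorem of \cite{LT}, with no distinction of cases
according to the genus and no passage from a local to a global base.

\begin{theorem}\label{af-i}
{\rm (Theorem~\ref{af-nm}; \cite{LT}, Theorem 7.10)}
If $S$ is excellent, then every connected smooth affine curve over $K$
which is not an affine line over a finite extension of $K$ has a N\'eron
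lft-model over $S$.
\end{theorem}

Several of the ingredients have been used for related purposes. Taking
closures of divisors in the regular scheme $X\times_SY$ is a step in
Raynaud's description of the N\'eron model of a Jacobian (\cite{BLR},
\S9.5). Extending a rational section of $X\times_SY\to Y$ is the method
of \cite{LT}, Proposition 4.13, which rests on \cite{GLL},
Proposition 6.2, and requires that the geometric fibers of $X$ contain no
rational curve. Playing a nef canonical class against the negativity
lemma is the standard way to compare minimal models (\cite{KM}, 3.39 and
3.52). Koll\'ar \cite{Kol} uses that comparison to relate the minimal
models of an abelian variety to its N\'eron model, taking the existence
of the latter as known. Our contribution is the observation that the
graph is itself nef, so that the negativity lemma applies to its
ramification divisor.

Definitions and the negativity lemma, with a proof, are in
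\S\ref{basic}. The extension result on which both theorems depend is
Proposition~\ref{ext}, proved in \S\ref{maps}. We deduce
Theorem~\ref{pj-i} in \S\ref{proper} and Theorem~\ref{af-i} in
\S\ref{affine}.

\bigskip
\noindent{\bf Notation:} Dedekind schemes are connected, noetherian,
regular and one-dimensional. For an $S$-scheme $X$ locally of finite
type, we write $X_K$ for the generic fiber and $X_\sm$ for the open
subset where $X\to S$ is smooth. An \emph{arithmetic surface} is an
integral regular scheme $X$, proper and flat over $S$, with
$\dim X_K=1$. Its fibers have pure dimension $1$, and it is projective
over $S$ when $S$ is affine (\cite{Liu}, 8.3.16). Its canonical sheaf is
denoted by $\omega_{X/S}$.

\section{Basic notions}\label{basic}

\begin{definition}[\cite{BLR}, 1.2/1 and 10.1/1]\label{def-nm}
A smooth separated $S$-scheme $N$ is a \emph{N\'eron lft-model} of $N_K$
if, for every smooth $S$-scheme $Y$, each $K$-morphism $Y_K\to N_K$
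extends uniquely to an $S$-morphism $Y\to N$. It is a \emph{N\'eron
model} if moreover it is of finite type over $S$.
\end{definition}

Call an open subset of a locally noetherian scheme \emph{large} if it
contains all the points of codimension at most $1$.

\begin{remark}\label{local}
Let $Y$ be smooth over $S$. In particular $Y$ is regular.
\begin{enumerate}[{\rm (1)}]
\item An $S$-morphism from $Y$ to a separated $S$-scheme is determined by
its restriction to the generic points of $Y$. So extensions are unique,
and local extensions glue. In proving that one exists, we may take $Y$
affine and integral, lying over an affine open subset of $S$.
\item If $X$ is proper over $S$, then by the valuative criterion every
$K$-morphism $Y_K\to X_K$ extends to a large open subset of $Y$
containing $Y_K$.
\item By flatness, the generic points of the fibers of $Y\to S$ have
codimension at most $1$ in $Y$. So a large open subset is dense in every
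fiber, and hence in every geometric fiber.
\end{enumerate}
\end{remark}

\begin{definition}
Let $W\to T$ be a proper morphism with fibers of dimension at most $1$.
An invertible sheaf or a Cartier divisor on $W$ is \emph{nef over $T$} if
it has non-negative degree on every integral closed curve in a fiber.
\end{definition}

One can equally test this on the geometric fibers, since the geometric
components of an integral curve are conjugate. The property is preserved
by tensor products, by base change, and by pull-back along
$T$-morphisms between such schemes. Recall also that, for $T$ affine and
noetherian, an invertible sheaf on $W$ is ample if and only if all the
above degrees are positive (\cite{Liu}, 7.5.5 and \cite{EGA}, III.4.7.1).

The following is a form of the negativity lemma (\cite{KM}, 3.39). We
include a proof because our $D$ is not known to be normal or excellent.
The device of adding an ample divisor and using global sections is not
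new; compare \cite{BdFF}, \S2.

\begin{lemma}\label{neg}
Let $p\colon D\to Y$ be a projective morphism of integral noetherian
schemes, with fibers of dimension at most $1$ and with $Y$ affine and
normal. Suppose that $p$ is an isomorphism over a large open subset $V$.
If an effective Cartier divisor $E$ on $D$ is nef over $Y$ and disjoint
from $p^{-1}(V)$, then $E=0$.
\end{lemma}

\begin{proof}
Let $\cL$ be ample on $D$. The quasi-coherent sheaf $p_*(\cL^{-1})$ is
non-zero and $Y$ is affine, so $\cL^{-1}$ has a non-zero global section.
Thus $\cL\cong\cO_D(-F)$ for an effective Cartier divisor $F$.

Let $n\ge1$. As $E$ is nef, $nE-F$ is ample. So for some $m\ge1$ the sheaf
of rational functions $\cM=\cO_D(m(nE-F))$ is generated by its global
sections. These are regular on $p^{-1}(V)\cong V$, hence on $Y$ by
normality, hence on $D$. Therefore $\cM\subseteq\cO_D$, that is,
$m(F-nE)$ is effective.

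If $E\neq0$, let $\xi$ be a generic point of $E$. Taking multiplicities
(lengths over the one-dimensional local domain $\cO_{D,\xi}$), we get
$\ord_\xi F\ge n\ord_\xi E\ge n$ for every $n$. This is absurd.
\end{proof}

\section{Rational maps from smooth schemes}\label{maps}

The next proposition plays the role that Weil's extension theorem
(\cite{BLR}, 4.4/1) has for group schemes. Only the case $\Delta=0$ is
needed for Theorem~\ref{pj-i}.

\begin{proposition}\label{ext}
Let $X$ be an arithmetic surface, and let $\Delta\ge0$ be a divisor on
$X$ such that $\omega_{X/S}(\Delta)$ is nef over $S$. Let $V$ be a large
open subset of a smooth $S$-scheme $Y$. Then every $S$-morphism
$f\colon V\to X\setminus\Delta$ extends to an $S$-morphism
$Y\to X_\sm\setminus\Delta$.
\end{proposition}

By Remark~\ref{local}~(1), we can suppose that $S$ is affine and that $Y$
is affine and integral. Put $Z=X\times_SY$. Let $D\subset Z$ be the
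closure of the graph of $f$, with its reduced structure, and let
\[
g\colon D\to X,\qquad p\colon D\to Y
\]
be the projections. The scheme $D$ is integral, and $p$ is projective with
fibers of dimension at most $1$. As the graph is closed in $X\times_SV$,
the morphism $p$ is an isomorphism over $V$.

The generic point of $D$ is a closed point of the generic fiber of
$Z\to Y$, which is a curve, so $D$ has codimension $1$ in $Z$. Now $Z$ is
smooth over $X$, hence regular. Therefore \emph{$D$ is a Cartier divisor
on $Z$}.

\begin{lemma}\label{graph}
The sheaf $\cO_Z(D)$ is nef over $Y$.
\end{lemma}

\begin{proof}
Let $y\colon\Spec k\to Y$ be a point with $k$ algebraically closed.
Denote by $X_k$, $Y_k$, $V_k$ the base changes along $\Spec k\to S$, and
let $C\subseteq X_k$ be an integral closed curve. We must show that
$\cO_Z(D)$ has non-negative degree on $C\times\{y\}$.

Let $T$ be the connected component of $Y_k$ containing $y$. By
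Remark~\ref{local}~(3), there is a point $t\in(T\cap V_k)(k)$. Pull
$\cO_Z(D)$ back to $C\times_kT$. It has the same degree on $C\times\{y\}$
as on $C\times\{t\}$, since Euler characteristics are locally constant in
a proper flat family. On $C\times\{t\}$, its canonical section vanishes
at most at the point $(f(t),t)$. So this degree is non-negative.
\end{proof}

\begin{lemma}[Adjunction]\label{adj}
There is an effective Cartier divisor $R$ on $D$, with the same support as
$\Omega^1_{D/Y}$, such that
\[
\cO_D(R)\cong g^*\omega_{X/S}\otimes\cO_Z(D)|_D .
\]
\end{lemma}

\begin{proof}
Embed $X$ in $P=\mathbb P^N_S$, put $P_Y=P\times_SY$, and write $\cC$ for
conormal sheaves. As $X$ and $P$ are regular, $X\subseteq P$ is a regular
immersion of codimension $N-1$, and by definition
\[
\omega_{X/S}=(\det\cC_{X/P})^{-1}\otimes\det\Omega^1_{P/S}|_X .
\]
By flat base change, $Z\subseteq P_Y$ is a regular immersion whose
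conormal sheaf is the pull-back of $\cC_{X/P}$. Since $D$ is a Cartier
divisor on $Z$, we have an exact sequence of locally free sheaves
(\cite{EGA}, IV.19.1.5)
\[
0\to g^*\cC_{X/P}\to\cC_{D/P_Y}\to\cO_Z(-D)|_D\to0 .
\]
So in the exact sequence
\[
\cC_{D/P_Y}\xrightarrow{\ d\ }g^*(\Omega^1_{P/S}|_X)
\to\Omega^1_{D/Y}\to0,
\]
the source and the target of $d$ are both locally free of rank $N$, and
$\det d$ is a section of $g^*\omega_{X/S}\otimes\cO_Z(D)|_D$. This section
vanishes exactly where $d$ is not surjective, that is, on the support of
$\Omega^1_{D/Y}$. In particular it vanishes nowhere on $p^{-1}(V)$. As $D$
is integral, its zero scheme $R$ is an effective Cartier divisor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext}]
Since $f(V)$ avoids $\Delta$, the pull-back $g^*\Delta$ is defined, and
$E=R+g^*\Delta$ is an effective Cartier divisor disjoint from
$p^{-1}(V)$. By Lemma~\ref{adj},
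\[
\cO_D(E)\cong g^*\bigl(\omega_{X/S}(\Delta)\bigr)\otimes\cO_Z(D)|_D .
\]
Both factors are nef over $Y$, the first by hypothesis and the second by
Lemma~\ref{graph}. So $E=0$ by Lemma~\ref{neg}. This means that $p$ is
unramified and that $g(D)$ avoids $\Delta$. Being proper and quasi-finite,
$p$ is finite. It is also birational and $Y$ is normal, so it is an
isomorphism. Thus $\bar f=g\circ p^{-1}\colon Y\to X\setminus\Delta$
extends $f$.

It remains to see that $\bar f(Y)\subseteq X_\sm$ (compare \cite{BLR},
3.1/2). Let $y\in Y$ lie over $s\in S$. The fiber $D_y\cong\Spec k(y)$ is
a rational point of the curve $Z_y=X_s\otimes_{k(s)}k(y)$, and its ideal
is locally principal because that of $D$ is. So it is a regular rational
point of $Z_y$, hence a smooth point. It follows that $X_s$ is smooth at
$\bar f(y)$. As $X$ is flat over $S$, we get $\bar f(y)\in X_\sm$.
\end{proof}

\begin{remark}
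Here is how the argument breaks down in genus $0$. Let $S$ be local with
uniformizer $\pi$, and take $X=\mathbb P^1_S$, $\Delta=0$,
$Y=\mathbb A^1_S$ with coordinate $u$, and $f=u/\pi$. Then $D$ is the
blowing-up of $Y$ at the point $u=\pi=0$, and $R$ is the exceptional
curve. On this curve $\cO_Z(D)$ has degree $1$, but $g^*\omega_{X/S}$ has
degree $-2$.
\end{remark}

\section{N\'eron models of proper curves}\label{proper}

Let $X_K$ be a connected regular proper curve over $K$ with
$H^1(X_K,\cO_{X_K})\ne0$. If $X_K$ is smooth or $S$ is excellent, then
$X_K$ has a minimal proper regular model. This is an arithmetic surface
with generic fiber $X_K$ which contains no exceptional divisor
(\cite{Chin}, Theorem 1.2; \cite{Liu}, \S8.3 and 9.3.21).

\begin{theorem}\label{pj-nm}
Let $X_K$ be as above, with $X_K$ smooth or $S$ excellent, and let $X$ be
its minimal proper regular model. Then $X_\sm$ is a N\'eron model of the
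smooth locus of $X_K$.
\end{theorem}

All we need to know about $X$ is the classical fact that $\omega_{X/S}$ is
nef over $S$ (\cite{Liu}, 9.3.26). We recall the reason, allowing a
boundary for use in \S\ref{affine}.

Let $X$ be any arithmetic surface. If a component $C$ of a closed fiber
satisfies $C^2<0$ and $\deg\omega_{X/S}|_C<0$, then
$C\cong\mathbb P^1_{k'}$ for some field $k'$, with
$\omega_{X/S}|_C\cong\cO(-1)$, and $C$ is an \emph{exceptional divisor}:
it can be contracted to a regular point (Castelnuovo's criterion,
\cite{Liu}, 9.3.8 and 9.3.10). Let $X\to S'\to S$ be the Stein
factorization. Then $S'$ is a Dedekind scheme with function field
$L=H^0(X_K,\cO_{X_K})$, and $X\to S'$ is flat with connected fibers. By
Riemann--Roch,
\begin{equation}\label{RR}
\deg_L\omega_{X_K/K}=2h-2,\qquad\text{where }h=\dim_LH^1(X_K,\cO_{X_K}).
\end{equation}

\begin{lemma}\label{nef}
Let $X$ be an arithmetic surface, and let $\Delta\ge0$ be a divisor without
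vertical components. Suppose that $\deg\omega_{X_K/K}(\Delta_K)\ge0$ and
that every exceptional divisor of $X$ meets $\Delta$. Then
$\cL=\omega_{X/S}(\Delta)$ is nef over $S$.
\end{lemma}

\begin{proof}
Let $C$ be a component of a closed fiber $X_{s'}$ of $X\to S'$. If it is the
only one, say $X_{s'}=eC$, then $e\deg_{k(s')}\cL|_C=\deg_L\cL|_{X_K}\ge0$
by flatness. Otherwise $C$ meets another component, and $C\cdot X_{s'}=0$
gives $C^2<0$. If $\deg\omega_{X/S}|_C\ge0$, we are done because
$\Delta\cdot C\ge0$. If not, $C\cong\mathbb P^1_{k'}$ is exceptional, so it
meets $\Delta$, and $\deg_{k'}\cL|_C\ge-1+1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pj-nm}]
The scheme $X_\sm$ is smooth, separated and of finite type over $S$, and
its generic fiber is the smooth locus of $X_K$. By \eqref{RR} and
Lemma~\ref{nef} with $\Delta=0$, the sheaf $\omega_{X/S}$ is nef over $S$.
Let $Y$ be smooth over $S$. A $K$-morphism $Y_K\to X_K$ extends to a large
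open subset of $Y$ by Remark~\ref{local}~(2), and then to a morphism
$Y\to X_\sm$ by Proposition~\ref{ext}. The extension is unique by
Remark~\ref{local}~(1).
\end{proof}

\begin{remark}
The assumption that $X_K$ is smooth or $S$ is excellent served only to
ensure that $X$ exists. For an elliptic curve, the proof establishes the
N\'eron mapping property without reference to the group law, which then
extends to $X_\sm$ as a consequence.
\end{remark}

\section{N\'eron lft-models of affine curves}\label{affine}

\subsection{Statement and choice of a model}

\begin{theorem}\label{af-nm}
Suppose that $S$ is excellent. If a connected smooth affine curve $U_K$
over $K$ is not isomorphic to $\mathbb A^1_L$ for any finite extension
$L/K$, then it has a N\'eron lft-model over $S$.
\end{theorem}

Let $X_K$ be the regular compactification of $U_K$, and let
$\Delta_K=X_K\setminus U_K$, a non-zero reduced divisor. Given an
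arithmetic surface $X$ with generic fiber $X_K$, write $\Delta$ for the
reduced closure of $\Delta_K$ in $X$. We call $X$ \emph{admissible} if the
scheme $\Delta$ is regular and $\omega_{X/S}(\Delta)$ is nef over $S$.

\begin{lemma}\label{adm}
Keep the hypotheses of Theorem~\ref{af-nm}.
\begin{enumerate}[{\rm (1)}]
\item An admissible surface exists.
\item Let $X$ be admissible, and let $b\colon X'\to X$ be the blowing-up of
a closed point $x\in\Delta$, with exceptional divisor $G$. Then $X'$ is
admissible. Its boundary $\Delta'$ maps isomorphically to $\Delta$, and
$b^*\Delta=\Delta'+G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{RR}, the degree of $\omega_{X_K/K}(\Delta_K)$ over $L$ is
$2h-2+\deg_L\Delta_K$. It is negative only if $h=0$ and $\Delta_K$ is an
$L$-rational point. In that case $X_K\cong\mathbb P^1_L$ and
$U_K\cong\mathbb A^1_L$, which is excluded.

As $S$ is excellent, $X_K$ is the generic fiber of an arithmetic surface
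$X$, and $\Delta$ becomes regular after finitely many blowings-up of closed
points (\cite{Liu}, 8.3.45 and 9.2.26). Now contract exceptional divisors
disjoint from $\Delta$ as long as there are any. This does not change
$\Delta$. The process stops: $X_K$ is geometrically irreducible over $L$,
so only finitely many fibers of $X\to S'$ are reducible (\cite{EGA},
IV.9.7.7), and each contraction removes a component from one of them. The
resulting surface is admissible by Lemma~\ref{nef}.

(2) As $\Delta$ is regular, it has multiplicity $1$ at $x$ and is
isomorphic to its strict transform $\Delta'$. So $b^*\Delta=\Delta'+G$.
Together with $\omega_{X'/S}\cong(b^*\omega_{X/S})(G)$ (\cite{Liu},
9.2.24), this gives
$\omega_{X'/S}(\Delta')\cong b^*(\omega_{X/S}(\Delta))$, which is nef
over $S$.
\end{proof}

\subsection{Construction of the lft-model}
We use a variant of the tower of blowings-up of \cite{LT}, \S5.2; for
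$\mathbb G_m$ it produces the model of \cite{BLR}, 10.1/5.

Fix an admissible $X$. Let $\fd=\sum n_x[x]$ be a finite sum of closed
points of $\Delta$, with $n_x\ge0$. For each $x$, blow up $n_x$ times in
succession the point $x$ of the boundary, identifying the boundary with
$\Delta$ at every step. Blowings-up above distinct points of $X$ commute.
By Lemma~\ref{adm}~(2), we thus get a well-defined admissible surface
$X_\fd$, with boundary $\Delta_\fd\cong\Delta$. Put
\[
U_\fd=(X_\fd)_\sm\setminus\Delta_\fd .
\]
For $\fd\le\fd'$, the morphism $X_{\fd'}\to X_\fd$ is an isomorphism over
$X_\fd\setminus\Delta_\fd$, and its inverse gives an open immersion
$U_\fd\to U_{\fd'}$. Let $U$ be the union of this directed system. It is
smooth over $S$, with generic fiber $U_K$. It is separated over $S$ because
the open subsets $U_\fd\times_SU_\fd$ cover $U\times_SU$.

\subsection{Proof of Theorem~\ref{af-nm}}
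Let $Y$ be an affine integral smooth $S$-scheme, and let
$f_K\colon Y_K\to U_K$ be a $K$-morphism. By Remark~\ref{local}~(1), it is
enough to extend $f_K$ to a morphism $Y\to U$.

For each $\fd$, extend $f_K$ to $f_\fd\colon V_\fd\to X_\fd$, where
$V_\fd\supseteq Y_K$ is a large open subset of $Y$. The pull-back
$f_\fd^*\Delta_\fd$ defines an effective Weil divisor $B_\fd$ on $Y$. It is
supported in closed fibers because $f_K(Y_K)\subseteq U_K$. Choose $\fd$ for
which the sum of the coefficients of $B_\fd$ is smallest.

Suppose that $B_\fd\neq0$, and let $\eta$ be one of its generic points. Then
$x=f_\fd(\eta)$ lies in a closed fiber of the finite $S$-scheme $\Delta_\fd$,
so it is a closed point. For $\fd'=\fd+[x]$, the morphism
$b\colon X_{\fd'}\to X_\fd$ is the blowing-up of $x$, and
$b\circ f_{\fd'}=f_\fd$ on $V_\fd\cap V_{\fd'}$. With $G=b^{-1}(x)$,
Lemma~\ref{adm}~(2) gives
\[
B_\fd=B_{\fd'}+f_{\fd'}^*G .
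\]
The last term is effective, and it is non-zero since $f_{\fd'}(\eta)\in G$.
This contradicts the choice of $\fd$.

So $B_\fd=0$, which means that $f_\fd$ maps $V_\fd$ into
$X_\fd\setminus\Delta_\fd$. As $X_\fd$ is admissible, Proposition~\ref{ext}
extends $f_\fd$ to a morphism $Y\to U_\fd\subseteq U$. \qed

\begin{thebibliography}{99}

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud,
\emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) {\bf 21}, Springer, 1990.

\bibitem{BdFF} S. Boucksom, T. de Fernex and C. Favre,
\emph{The volume of an isolated singularity},
Duke Math. J. {\bf 161} (2012), 1455--1520.

\bibitem{Chin} T. Chinburg,
\emph{Minimal models for curves over Dedekind rings},
in Arithmetic geometry (Storrs, 1984), Springer, 1986, 309--326.

\bibitem{GLL} O. Gabber, Q. Liu and D. Lorenzini,
\emph{Hypersurfaces in projective schemes and a moving lemma},
Duke Math. J. {\bf 164} (2015), 1187--1270.

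\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV,
Publ. Math. IH\'ES {\bf 11}, {\bf 17}, {\bf 20}, {\bf 24}, {\bf 28},
{\bf 32} (1961--1967).

\bibitem{Kol} J. Koll\'ar,
\emph{N\'eron models, minimal models, and birational group actions},
arXiv:2502.13800 (2025).

\bibitem{KM} J. Koll\'ar and S. Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{Liu} Q. Liu,
\emph{Algebraic geometry and arithmetic curves},
Oxford Grad. Texts in Math. {\bf 6}, Oxford Univ. Press, 2006.

\bibitem{LT} Q. Liu and J. Tong,
\emph{N\'eron models of algebraic curves},
Trans. Amer. Math. Soc. {\bf 368} (2016), 7019--7043.
Statements are numbered here as in the preprint arXiv:1312.4822 of
December 2013.

\bibitem{Neron} A. N\'eron,
\emph{Mod\`eles minimaux des vari\'et\'es ab\'eliennes sur les corps locaux
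et globaux}, Publ. Math. IH\'ES {\bf 21} (1964), 5--128.

\end{thebibliography}

\end{document}
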